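# Heavy-traffic estimates in the presence of a fast variable: Application to the iSLIP switch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stability criterion and an equilibrium estimate for heavily loaded queues whose service is controlled by a rapidly changing finite variable. This variable need not mix.

We apply these estimates to McKeown's iSLIP algorithm, with one iteration, on an $N\times N$ input-queued switch. Simulations and the analysis of a saturated switch suggest that iSLIP carries uniform Bernoulli traffic at loads $\lambda$ up to $1$, with the delay of a fixed cyclic schedule in heavy traffic. We prove, for every $N$, that the switch is stable for all $\lambda<1$ sufficiently close to $1$, and has full throughput at $\lambda=1$. Its mean delay is $(N-\frac12)/(1-\lambda)+O(1)$, which for large $N$ is twice the predicted value. We also find the first-order shape of the stability region at the uniform point. This region is not monotone: lowering arrival rates can make a stable switch unstable.

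## 1. A general heavy-traffic estimate

We consider queues which, after a bounded correction and outside a sparse set of times, move like a random walk in an orthant with a symmetric reflection matrix. Theorem 1.2 decides whether such queues remain tight, and finds a weighted sum of their equilibrium means up to a bounded error. Its hypotheses are verified for iSLIP in Section 2.

### 1.1. Outline of the method

Let $E$ be a finite set. For each small $\varepsilon\ge0$, consider a discrete-time Markov chain with two components: a *slow variable* $Q(t)\in\mathbb Z_+^E$ and a *fast variable* with values in a finite set. Write $(\mathcal F_t)$ for the filtration, $\mathbb E_t$ for expectation given $\mathcal F_t$, and $\Delta Y(t)=Y(t+1)-Y(t)$. We use the Euclidean norm. Positive constants $c,C$ may change from line to line, but do not depend on $\varepsilon$, on time or on the initial distribution.

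The fast variable affects the drift of $Q$ at order $1$, whereas stability is decided at order $\varepsilon$. We therefore add to $Q$ a bounded corrector which cancels this dependence, as in the fluid estimates of Luczak and Norris [6]. Their general construction of correctors uses a uniform coupling condition, which fails in our application. We shall construct the corrector by hand, and here assume only the outcome.

Assume that, for each initial distribution, there are adapted processes $Z(t)\in\mathbb R^E$, $J(t)\in[0,C]^E$ and $I(t)\in\{0,1\}$ such that

$$|Z(t)-Q(t)|\le C,\qquad \Delta Z(t)=\xi(t)+U(t)+B(t).\tag{1}$$

The three terms are $\mathcal F_{t+1}$-measurable. The *free increment* $\xi(t)$ is independent of $\mathcal F_t$, its law does not depend on $t$, and for a fixed vector $\mu$,

$$|\xi(t)|\le C,\qquad \mathbb E\xi(t)=-\varepsilon\mu.\tag{2}$$

The *reflection term* $U$ and the *exceptional term* $B$ satisfy

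$$\mathbb E_tU(t)=RJ(t),\quad |U(t)|\le C|J(t)|,\quad Z(t)\cdot J(t)=0,\quad |B(t)|\le CI(t).\tag{3}$$

Here $R$ is a symmetric matrix, possibly depending on $\varepsilon$, with eigenvalues in $[c,C]$. Finally, assume that for some $\gamma>0$ and all $s,T$,

$$\mathbb E_s\sum_{t=s}^{s+T-1}I(t)\le C(1+\varepsilon^{2+\gamma}T).\tag{4}$$

Set

$$b=R^{-1}\mu,\qquad V(z)=z\cdot R^{-1}z.$$

Since $Z\cdot J=0$, reflection makes no first-order contribution to the drift of $V(Z)$. Thus

$$\mathbb E_t\Delta V(Z(t))=-2\varepsilon\, b\cdot Z(t)+\mathbb EV(\xi(0))+O\big(|J(t)|+(1+|Z(t)|)I(t)\big).\tag{5}$$

We shall average this identity in equilibrium, as in the drift method of [1, 7]. The difficulty lies in the last term, which can be large when the queues are long.

### 1.2. A corrector for the exceptional times

The following process allows us to replace $I(t)$ by its average rate in a drift inequality. It is a perturbation of the kind used by Kushner [4].

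**Proposition 1.1.** *For $0<\varepsilon<1$, there is an adapted process $H$ with $0\le H(t)\le C$ and*

$$\mathbb E_t\Delta H(t)\le -I(t)+C\varepsilon^{2+\gamma}.$$

*Proof.* Set $\omega=\varepsilon^{2+\gamma}$ and

$$H(t)=\sum_{k\ge0}(1-\omega)^k\,\mathbb E_tI(t+k).$$

Applying (4) on blocks of length $\lceil1/\omega\rceil$ gives $H\le C$. Also $H(t)=I(t)+(1-\omega)\mathbb E_tH(t+1)$, so $\mathbb E_t\Delta H(t)=-I(t)+\omega\,\mathbb E_tH(t+1)$. ∎

### 1.3. Statement and proof of the estimate

**Theorem 1.2.** *Assume (1)–(4).*

*(a) Suppose that $b_e\ge c$ for all $e\in E$ and all small $\varepsilon$. Then there is an $\eta>0$ such that, for all small $\varepsilon>0$ and every initial state,*

$$\limsup_{t\to\infty}\mathbb Ee^{\eta\varepsilon|Q(t)|}\le C.\tag{6}$$

*Under any invariant distribution, $\mathbb Ee^{\eta\varepsilon|Q|}\le C$ and*

$$2\varepsilon\, b\cdot\mathbb EQ=\mathbb EV(\xi(0))+O(\varepsilon).\tag{7}$$

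*(b) Suppose that $b_e\le-c$ for some $e$ and all small $\varepsilon$. Then, for all small $\varepsilon>0$ and every initial state, $\liminf_t|Q(t)|/t\ge c\varepsilon$ almost surely.*

*(c) If $\varepsilon=0$, then $Q(t)/t\to0$ almost surely, from every initial state.*

*Proof.* (a) Set $W(t)=(\varepsilon^{-2}+V(Z(t)))^{1/2}$. This process has bounded increments, and

$$\max\{1/\varepsilon,\ c|Z|\}\le W\le1/\varepsilon+C|Z|.$$

Since $Q\ge0$, we have $b\cdot Z\ge c|Z|-C$. Concavity of the square root and (5) give, for some constant $C_1$,

$$\mathbb E_t\Delta W(t)\le\frac{\mathbb E_t\Delta V(Z(t))}{2W(t)}\le-c\varepsilon+\frac C{W(t)}+C_1I(t).$$

Set $Y=W+C_1H$. Then $Y$ has bounded increments. By Proposition 1.1, for small $\varepsilon$, its conditional drift is always at most $C\varepsilon$, and is at most $-c\varepsilon$ when $Y\ge K/\varepsilon$, for a suitable constant $K$.

We now use the exponential argument of Hajek [2]. For $0<\eta\le1$,

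$$\mathbb E_te^{\eta\varepsilon\Delta Y(t)}\le1+\eta\varepsilon\,\mathbb E_t\Delta Y(t)+C\eta^2\varepsilon^2.$$

Fix $\eta$ small and separate the cases $Y(t)\ge K/\varepsilon$ and $Y(t)<K/\varepsilon$. We obtain

$$\mathbb Ee^{\eta\varepsilon Y(t+1)}\le(1-c\varepsilon^2)\,\mathbb Ee^{\eta\varepsilon Y(t)}+C\varepsilon^2.$$

This proves (6), after a reduction of $\eta$. The bound passes to any invariant distribution by truncating the exponential and applying the reverse Fatou lemma.

Now start the chain in an invariant distribution, and write $\langle F\rangle_T=T^{-1}\sum_{t<T}\mathbb EF(t)$. All moments of $Z(t)$ are bounded in $t$, so $\langle\Delta Z\rangle_T$ and $\langle\Delta V(Z)\rangle_T$ tend to $0$ as $T\to\infty$. From (1)–(4),

$$R\langle J\rangle_T=\varepsilon\mu+O(\varepsilon^{2+\gamma})+o(1).$$

Since $J\ge0$, it follows that $\limsup_T\langle|J|\rangle_T\le C\varepsilon$. By Hölder's inequality, with $k=(2+\gamma)/\gamma$,

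$$\limsup_T\langle(1+|Z|)I\rangle_T\le\limsup_T\langle(1+|Z|)^k\rangle_T^{1/k}\langle I\rangle_T^{1-1/k}\le C\varepsilon^{-1}\varepsilon^2.$$

Averaging (5), and using $|Z-Q|\le C$, gives (7).

(b) Set $S(t)=(R^{-1}Z(t))_e-C_2H(t)$. For $C_2$ large and then $\varepsilon$ small,

$$\mathbb E_t\Delta S(t)\ge-\varepsilon b_e+J_e(t)-C\varepsilon^{2+\gamma}\ge c\varepsilon.$$

The increments of $S$ are bounded, so the strong law for martingales gives $\liminf_tS(t)/t\ge c\varepsilon$. Since $S\le C(1+|Q|)$, the claim follows.

(c) By (4), $\mathbb E\sum_{t\ge0}I(t)\le C$. Also $|Z(t)|\le|Z(0)|+Ct$. Summing (5) therefore gives $\mathbb EV(Z(T))=O(T)$. By Chebyshev's inequality and the Borel–Cantelli lemma, $Z(n^2)/n^2\to0$ almost surely. Bounded increments extend this to all times. ∎

## 2. The iSLIP switch

An input-queued switch must choose a matching of its inputs to its outputs in each time slot. Maximum weight matching is stable at all admissible arrival rates [11], and its mean backlog in heavy traffic is known [7], but it is expensive to compute. The widely used iSLIP algorithm of McKeown [8, 9] needs only one round-robin pointer at each port.

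The best-known claim about iSLIP is that a single iteration achieves 100% throughput under uniform Bernoulli traffic; see [9] and [10, Property 1]. Apart from simulation, the arguments for this that we know, in [8, 9] and in the work of Li, Panwar and Chao [5], concern a *saturated* switch, in which no queue is ever empty. The pointers then settle into a cyclic schedule which serves each queue once in $N$ slots. The same picture leads to the approximation $\lambda N/(2(1-\lambda))$ for the mean delay at high load [9]. Jhunjhunwala and Maguluri [3, Section VIII] list the heavy-traffic behaviour of iSLIP as an open problem.

Saturation does not settle these questions. In a stable switch the queues do empty, and each such event can disturb the schedule. We shall see that the resulting loss of service has the same order as the spare capacity.

Fix $N\ge2$ and index inputs and outputs by $\mathbb Z_N$. For $e=(i,j)\in E=\mathbb Z_N^2$, let $Q_e(t)$ be the number of cells waiting at input $i$ for output $j$ at time $t$. Output $j$ has a *grant pointer* $g_j\in\mathbb Z_N$, and input $i$ has an *accept pointer* $a_i\in\mathbb Z_N$. Slot $t$ runs from time $t$ to time $t+1$, and consists of the following stages.

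1. Each output $j$ *grants* the first input $i$ in the list $g_j,g_j+1,\dots$ with $Q_{ij}>0$, if there is one.
2. Each input $i$ which has received a grant *accepts* the first granting output in the list $a_i,a_i+1,\dots$. It refuses the others.
3. For each accepted pair $(i,j)$, one cell leaves, $g_j$ becomes $i+1$ and $a_i$ becomes $j+1$. No other pointer moves.
4. Each input $i$ receives one cell for output $j$ with probability $p_{ij}$, and no cell with probability $1-\sum_jp_{ij}$, independently over inputs and slots.

Write $A(t)\in\{0,1\}^E$ for the arrivals in slot $t$. Then $(Q,g,a)$ is a Markov chain, with fast variable $(g,a)$. We call it *stable* if it has an invariant distribution to which its law converges from every initial state. *Uniform traffic at load $\lambda$* means that $p_e=\lambda/N$ for all $e$. From now on, constants may depend on $N$ and on the vector $\theta$ introduced below.

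### 2.1. Statement of results

**Theorem 2.1.** *For each $N\ge2$ there is a $\lambda_0<1$ such that iSLIP is stable under uniform traffic at every load $\lambda\in(\lambda_0,1)$. In equilibrium, as $\lambda\uparrow1$,*

$$\mathbb E\sum_eQ_e=\frac{N(2N-1)}{2(1-\lambda)}+O(1).$$

*At load $\lambda=1$, we have $Q(t)/t\to0$ almost surely from every initial state, so every port has throughput $1$.*

By Little's law, the mean delay is

$$\frac{N-\frac12}{1-\lambda}+O(1).$$

The approximation in [9] is thus too small by the asymptotic factor $2-1/N$.

We prove a more general result, which allows any direction of approach to the uniform point. Fix $\theta\in\mathbb R^E$ with $\sum_j\theta_{ij}>0$ for all $i$, and set

$$p_e=\frac{1-\varepsilon\theta_e}N,\qquad w_e=\theta_e-\frac1{N(2N-1)}\sum_{f\in E}\theta_f.\tag{8}$$

**Theorem 2.2.** *(a) If $w_e>0$ for all $e$, then iSLIP is stable for all small $\varepsilon>0$. In equilibrium, $\mathbb Ee^{c\varepsilon|Q|}\le C$ and*

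$$\sum_ew_e\,\mathbb EQ_e=\frac{N(N-1)}{2\varepsilon}+O(1).$$

*(b) If $w_e<0$ for some $e$, then, for all small $\varepsilon>0$ and every initial state, $\liminf_t|Q(t)|/t\ge c\varepsilon$ almost surely.*

These results concern heavy traffic at fixed $N$, and the value of $\lambda_0$ given by the proof is very close to $1$. We do not prove stability at intermediate loads. Section 2.8 shows that this cannot be deduced from a general monotonicity in the arrival rates. We also do not treat iSLIP with several iterations per slot, or the boundary case $\min_ew_e=0$.

The proof has three parts. We first find a class of pointer configurations which is preserved when a single queue empties, and compute the effect of such an event. We then show that this class can be reached from any state with an empty queue. Finally, we show that two queues are rarely short together, so that the class is rarely left.

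### 2.2. The fast variable and its corrector

Say that output $j$ is *at* input $i$ if $g_j=i$. There is a *miss* at $e=(i,j)$ in slot $t$ if $g_j(t)=i$ and $Q_e(t)=0$.

When the grant pointers are distinct, write $\pi(i)$ for the output at input $i$. The *service order* is then the cyclic word $(u_k:k\in\mathbb Z_N)$ given by $u_k=\pi(i-k)$. Up to rotation, it does not depend on $i$. Call the pointers *aligned* if the grant pointers are distinct and $a_i=\pi(i+1)+1$ for all $i$.

Consider a slot which starts with distinct grant pointers and has no miss. Every output is accepted and advances by one place. The service order is unchanged, and the pointers are aligned afterwards. The next lemma is the known desynchronization property of the saturated switch [5, 8].

**Lemma 2.3.** *After $N$ consecutive slots without a miss, the pointers are aligned.*

*Proof.* Let the slots be $0,\dots,N-1$, and let $n_i(t)$ be the number of outputs at input $i$. Then

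$$n_i(t+1)=(n_i(t)-1)^++1_{\{n_{i-1}(t)>0\}}.$$

In particular, the inequality $n_i\le1$ persists once it holds. Suppose that $n_i(N-1)=0$. Then $n_{i-k}(N-1-k)=0$ for $0\le k\le N-1$. So at time $N-1$ all the counts are at most $1$ and one is $0$, although their sum is $N$. This contradiction shows that the grant pointers are distinct at time $N-1$. The last slot aligns the pointers. ∎

Write $\mathbf 1\in\mathbb R^E$ for the vector of ones and $\delta_e$ for the unit vector at $e$. Let $[x]$ be the residue of $x$ in $\{0,\dots,N-1\}$. Define corrected queue lengths and free increments by

$$X_{ij}=Q_{ij}+\frac{[i-g_j]}N,\qquad \xi(t)=A(t)-\frac{\mathbf 1}N,$$

and set $D(t)=\Delta X(t)-\xi(t)$. The vector $D(t)$ is bounded. Direct substitution gives the following rules for its entries $D_{ij}(t)$, $i\in\mathbb Z_N$.

- If output $j$ is accepted by input $g_j$, they all vanish.
- If output $j$ is not accepted, they all equal $1/N$.
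- If output $j$ is accepted by input $g_j+1$, they equal $1_{\{i=g_j\}}-1/N$.

In particular, $D(t)=0$ when the grant pointers are distinct and there is no miss. Note also that $X_e(t)=0$ when there is a miss at $e$.

### 2.3. The effect of one empty queue

For $x,y\in\mathbb Z_N$, let $d(x,y)$ be the residue of $y-x$ in $\{1,\dots,N\}$. An input whose accept pointer is $x+1$ prefers $y$ to $z$ exactly when $d(x,y)<d(x,z)$.

Call the letter $u_k$ of a cyclic word *misplaced* if

$$d(u_{k-1},u_k)>d(u_{k-1},u_{k+1}).$$

This never happens when $N=2$. Call the pointers *ordered* if they are aligned and the service order has no misplaced letter. Define the *move* $M_k$ as follows: if the letter in position $k$ is misplaced, exchange it with the letter in position $k+1$, and otherwise do nothing.

**Lemma 2.4.** *Suppose that at time $0$ the pointers are aligned, there is a miss at $e=(i,j)$, and every other queue holds more than $N$ cells. Number the service order so that $u_0=j$.*

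*(i) If $u_{-1}$ is misplaced, then the pointers are aligned at time $1$, and the service order has changed by $M_{-1}$.*

*(ii) If $u_{-1}$ is not misplaced and $A_e(0)=0$, then the pointers are aligned at time $2$, the service order is unchanged, and $D(0)+D(1)=\delta_e$.*

*(iii) If $u_{-1}$ is not misplaced and $A_e(0)=1$, then slots $1,\dots,N$ contain no miss and exactly one departure from $e$. At time $N$ the grant pointers are distinct, and the service order has changed by $M_0,M_1,\dots,M_{N-2}$ in turn. If the pointers were ordered at time $0$, then they are ordered at time $N$, and*

$$D(0)+\dots+D(N-1)=\mathbf 1/N.$$

*Proof.* In slot $0$, input $i$ receives no grant, and both $u_0$ and $u_{-1}$ grant input $i+1$. All other outputs are accepted. Since $a_{i+1}=u_{-2}+1$, input $i+1$ accepts $u_0$ exactly when $u_{-1}$ is misplaced.

In case (i), the outputs $u_1,u_{-1},u_0$ are at $i,i+1,i+2$ at time $1$. Each input other than $i$ has just accepted the output which is now one place beyond it. Also $a_i=u_{-1}+1$ is unchanged. This proves (i).

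In the other cases, at time $1$ both $u_0$ and $u_1$ are at input $i$, and no output is at $i+1$.

If $A_e(0)=0$, then $u_0$ grants $i+1$ again in slot $1$, and all outputs are accepted. Every grant pointer has now advanced by two places. The rules for $D$ give (ii).

If $A_e(0)=1$, then $u_0$ grants $i$ in slot $1$, in competition with $u_1$. Let $y_{m-1}$ be the output accepted by input $i$ in slot $m$. By induction, the configuration at time $m$, for $1\le m\le N-1$, is as follows:

- the outputs $y_0,\dots,y_{m-2}$ are at $i+m-1,\dots,i+1$;
- the remaining member of $\{u_0,\dots,u_{m-1}\}$ is at $i$, together with $u_m$;
- the outputs $u_{m+1},\dots,u_{N-1}$ are at $i-1,\dots,i+m+1$.

No miss occurs up to slot $N$, since $e$ stays nonempty until $j$ is accepted at $i$, and $j$ cannot return to $i$ before time $N+1$. So the only competition in slot $m\le N-1$ is at input $i$. Its accept pointer is $y_{m-2}+1$, where $y_{-1}=u_{-1}$. Its decision is therefore exactly the move $M_{m-1}$. At time $N$, each $y_k$ is at $i-1-k$, and the service order is $(y_0,\dots,y_{N-1})$.

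Suppose finally that the pointers were ordered. Then no move has any effect, so $y_k=u_k$ for all $k$. In slot $N-1$, every input except $i-1$ accepts an output. Input $i-1$ last accepted $u_{N-1}$, which is still at $i$ at time $N$. Hence the pointers are aligned, and so ordered. For $0\le m\le N-1$, the only output refused in slot $m$ is $u_m$, and all others are accepted at their pointers. This gives the formula for $D$. ∎

Thus, from ordered pointers, a miss has two possible outcomes. With probability $1-p_e$, the empty queue loses its turn, as it would under a fixed schedule. With probability $p_e$, a cell arrives one slot too late and the whole switch is set back by one slot. The second outcome has probability about $1/N$ but costs $N$ services. It accounts for the extra delay in Theorem 2.1.

The FIRM algorithm [12] moves the pointer of a refused output to the input it granted, which removes this second outcome. Our result is consistent with the reduction in delay, of up to a half, reported there from simulations.

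### 2.4. Ordering the pointers

Misses at a single queue are enough to order all the pointers.

**Lemma 2.5.** *Suppose that the pointers are aligned, $Q_e=0$, and every other queue holds at least $3N^3$ cells. There is a sequence of values of $A_e$ under which, whatever the other arrivals, the pointers become ordered within $2N^3$ slots.*

*Proof.* We may assume $N\ge3$. Let $e=(i,j)$, and repeat the following operation until the pointers are ordered. Wait, with no arrivals to $e$, for a miss at $e$. If the letter preceding $j$ is misplaced, send no cell to $e$ in that slot, and call the operation an *overtaking*. Otherwise, send a cell to $e$ in that slot and none in the next $N$, and call the operation a *sweep*. By Lemma 2.4, each operation takes at most $2N$ slots, and ends with aligned pointers and $Q_e=0$. We show that at most $N^2$ operations are needed.

For a cyclic word $u$, set $\Lambda(u)=\sum_kd(u_k,u_{k+1})$. For distinct $x,y,z$,

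$$d(x,y)+d(y,z)-d(x,z)=N1_{\{d(x,y)>d(x,z)\}}.$$

So deleting a letter lowers $\Lambda$ by $N$ if the letter is misplaced, and otherwise leaves $\Lambda$ unchanged. An exchange made by a move deletes a misplaced letter and reinserts it one place later. It therefore lowers $\Lambda$ by $N$, unless the letter is again misplaced, in which case $\Lambda$ is unchanged.

We need one further fact. Fix a letter $y$, and consider the $N-1$ gaps of the cyclic word formed by the other letters. Then

$$y\text{ would be misplaced in some of these gaps, but not in all.}\tag{9}$$

Indeed, $y$ is misplaced between consecutive letters $x,z$ exactly when $d(y,x)<d(y,z)$. The distinct numbers $d(y,\cdot)$ cannot increase at every step of a cycle, nor decrease at every step.

Consider now a run of operations which starts from a word with a misplaced letter and does not lower $\Lambda$.

In a sweep, $u_{-1}$ is not misplaced, so there is a least $k\in\{0,\dots,N-2\}$ with $u_k$ misplaced. This letter is moved by $M_k$ and remains misplaced. It is therefore moved by every later move, and finishes, still misplaced, in position $N-1$. If $k\le1$, it has visited all $N-1$ gaps, contrary to (9). Hence $k\ge2$. So $j$ stays in position $0$ and is now preceded by a misplaced letter. The next operation is an overtaking.

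After an overtaking, the letter following $j$ is misplaced. A sweep would then have $k\le1$, so the next operation in the run cannot be a sweep.

Finally, each overtaking takes $j$ to the preceding gap among the other letters, and $j$ is not misplaced there. By (9), this cannot happen $N-1$ times in succession.

The run therefore has at most $N-1$ operations. Since $N\le\Lambda\le N^2$, and each decrease is at least $N$, the pointers are ordered after at most $N^2$ operations. ∎

Call an arrival matrix *full* if each input receives exactly one cell. For small $\varepsilon\ge0$, each full matrix has probability at least $(2N)^{-N}$. For an integer $r>N$, let $\mathcal G_r$ be the set of states in which the pointers are ordered and every queue holds at least $r$ cells.

**Proposition 2.6.** *There is a constant $T_r<\infty$ such that, from any state with an empty queue, some sequence of at most $T_r$ full arrival matrices leads to $\mathcal G_r$.*

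*Proof.* Let $e$ be an empty queue and set $r'=3r+3N^3$. We proceed in four stages.

*Filling all the queues.* For $j=0,\dots,N-1$ in turn, send all cells to output $j$ for $L_j=2r'3^{N-1-j}$ slots. After the first of these slots, no queue for output $j$ is empty. Each is then served at most once in any two consecutive slots, so holds at least $L_j/2$ cells after the $L_j$ slots. At the end of the stage it holds at least $L_j/2-\sum_{k>j}L_k=r'$ cells. The stage lasts fewer than $3^Nr'$ slots, so $Q_e\le3^Nr'$ at its end.

*Emptying $e$.* In slot $t$, give each input $i$ a cell for output $i+t$, except that a cell meant for $e$ is sent to another output. Continue until $e$ is empty. As long as there is no miss, each queue is served at most once in any $N$ consecutive slots. Hence all queues other than $e$ keep at least $r'-1$ cells, and no miss occurs. By Lemma 2.3, the pointers are aligned after $N$ slots, and $e$ then loses one cell in every $N$ slots. So the stage ends within $N(1+3^Nr')$ slots, with aligned pointers.

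*Ordering.* Apply Lemma 2.5, completing the prescribed values of $A_e$ to full matrices.

*Refilling $e$.* Use full matrices with $A_e=1$ for $N+2r$ slots. Only the first slot can contain a miss. By Lemma 2.4(iii), the pointers are ordered after $N$ slots in either case, and they remain so. In the last $2r$ slots, $e$ gains at least $r$ cells. Every other queue ends with at least $r'-1-2N^3-N-2r\ge r$ cells. ∎

### 2.5. Choice of corrected process

Fix integers $r>r_0\ge N$, to be chosen in Section 2.6. We divide time into alternating bad and good periods. A *bad period* begins at time $0$ and at the end of each good period. It lasts until the chain is in $\mathcal G_r$, at which time a *good period* begins. The first bad period may be empty.

A good period is a succession of steps, each starting from ordered pointers. Before each step we check whether

$$Q_e+Q_f\le r_0\quad\text{for some }e\ne f,\tag{10}$$

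and if so the good period ends. Otherwise, if there is no miss, the step is a single slot. If there is a miss at $e$, then all other queues hold more than $N$ cells, so case (ii) or (iii) of Lemma 2.4 applies. The step then consists of $2$ or $N$ slots, respectively, and we call it an *episode at $e$*. In all cases the step ends with ordered pointers.

If an episode runs from time $s$ to time $s'$, set

$$Z(t)=X(t)+\sum_{v=t}^{s'-1}D(v),\qquad s<t<s'.$$

At all other times set $Z(t)=X(t)$. The movement of the pointers during an episode is determined by the state at time $s$ and by $A_e(s)$, so $Z$ is adapted. Also $|Z-Q|\le C$, with $C$ independent of $r_0$ and $r$.

If an episode at $e$ starts at time $t$, set

$$U(t)=(1-A_e(t))\,\delta_e+A_e(t)\frac{\mathbf 1}N,\qquad J(t)=p_e\delta_e.$$

At other times set $U(t)=J(t)=0$. Let $I(t)$ be the indicator that slot $t$ lies in a bad period and either has a miss or starts with two equal grant pointers. Set $B(t)=I(t)D(t)$.

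By Lemma 2.4, we have $\Delta Z=\xi+U+B$. At the start of an episode at $e$, we have $Z_e=X_e=0$. Hence (1)–(3) hold for small $\varepsilon\ge0$, with

$$\mu=\frac\theta N,\qquad R=\operatorname{diag}\Big(\frac1{p_e}-1\Big)+\frac1N\mathbf 1\mathbf 1^{\mathsf T}.\tag{11}$$

It remains to prove (4).

### 2.6. Upper bound on the exceptional slots

On average, an episode increases every coordinate of $Z$. So each pair of coordinates is reflected away from the corner of its quadrant. We exploit this with a homogeneous test function, in the manner of Varadhan and Williams [13] for Brownian motion in a wedge.

**Lemma 2.7.** *We can choose $\gamma>0$, $r_0$ and $r$ so that, for all small $\varepsilon\ge0$, each good period lasts at least $c\varepsilon^{-2-\gamma}$ slots with probability at least $1/2$, given the past at its start. For $\varepsilon=0$, this means that it never ends.*

*Proof.* Fix distinct $e,f\in E$. Set $\kappa=1/(N-1)$ if they have the same input, and $\kappa=0$ otherwise. With $\sigma^2=(N-1)/N^2$, we have

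$$\mathbb E\xi_e^2=\sigma^2+O(\varepsilon),\qquad\mathbb E\xi_f^2=\sigma^2+O(\varepsilon),\qquad\mathbb E\xi_e\xi_f=-\kappa\sigma^2+O(\varepsilon).$$

For $z=(x,y)\in\mathbb R^2\setminus\{0\}$, set $\mathcal L=\partial_x^2+\partial_y^2-2\kappa\,\partial_x\partial_y$ and

$$\ell(z)=\log|z|+\eta\psi(z),\qquad\psi(z)=\begin{cases}-(x+y)/|z|,&\kappa=0,\\ xy/|z|^2,&\kappa>0.\end{cases}$$

Let $\Gamma=\{z:|z|=1,\ x,y\ge0\}$. We claim that $\mathcal L\ell>0$ on $\Gamma$ for all small $\eta>0$. If $\kappa=0$, then $\mathcal L\ell=\eta(x+y)$ on $\Gamma$. If $\kappa>0$, then $\mathcal L\ell=4\kappa xy+\eta\mathcal L\psi$ on $\Gamma$, and $\mathcal L\psi=2\kappa$ at both endpoints. The claim follows by compactness.

When $\varepsilon=0$, the mean of $(U_e,U_f)$ at the start of an episode is one of

$$v_0=N^{-2}(1,1),\qquad v_e=v_0+(1-\tfrac1N,0),\qquad v_f=v_0+(0,1-\tfrac1N),$$

according as the episode is at a third queue, at $e$ or at $f$. The inequalities

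$$v_0\cdot\nabla\ell>0\ \text{ on }\Gamma,\qquad v_e\cdot\nabla\ell(0,1)>0,\qquad v_f\cdot\nabla\ell(1,0)>0\tag{12}$$

hold for $\eta=0$. Fix $\eta>0$ small enough that they and the claim all hold.

Set $h=\exp(-\gamma\ell)$. This function is smooth, positive and homogeneous of degree $-\gamma$, and

$$\mathcal Lh=-\gamma h\big\{\mathcal L\ell-\gamma(\ell_x^2+\ell_y^2-2\kappa\ell_x\ell_y)\big\}.$$

Fix $\gamma>0$ so small that $\mathcal Lh<0$ on $\Gamma$ for both values of $\kappa$. Then $\mathcal Lh\le-c|z|^{-\gamma-2}$ on an open cone containing $\Gamma$.

Write $z=z(t)=(Z_e(t),Z_f(t))$. Throughout a good period, $z$ lies within distance $C$ of the positive quadrant, and $|z|\ge r_0/2-C$. So $z$ lies in this cone if $r_0$ is large. In a slot of a good period at which no episode starts, Taylor's theorem gives

$$\mathbb E_t\Delta h(z(t))\le C\varepsilon|z|^{-\gamma-1}+\big(-c+C\varepsilon+C|z|^{-1}\big)|z|^{-\gamma-2}.$$

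At the start of an episode, $z$ is in the quadrant. It is on the $y$-axis if the episode is at $e$, and on the $x$-axis if the episode is at $f$. So (12) gives

$$\mathbb E_t\Delta h(z(t))\le\big(-c+C\varepsilon+C|z|^{-1}\big)|z|^{-\gamma-1}.$$

These constants do not depend on $r_0$ or $r$. Fix $r_0$ large and take $\varepsilon$ small. Then, in every slot of a good period,

$$\mathbb E_t\Delta h(z(t))\le\sup_{\rho>0}\big(C\varepsilon\rho^{-\gamma-1}-c\rho^{-\gamma-2}\big)\le C\varepsilon^{2+\gamma}.$$

Sum the functions $h(z(t))$ over all pairs $e\ne f$. At the start of a good period the sum is at most $Cr^{-\gamma}$. At its end, by (10), the sum is at least $cr_0^{-\gamma}$. By optional stopping, the period ends within $T$ slots with conditional probability at most

$$Cr_0^\gamma\big(r^{-\gamma}+\varepsilon^{2+\gamma}T\big).$$

Choose $r$ to make the first contribution at most $1/4$. The second is at most $1/4$ when $\varepsilon^{2+\gamma}T\le c$. ∎

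**Proposition 2.8.** *With these choices, (4) holds for all small $\varepsilon\ge0$.*

*Proof.* Let $\tau$ be a stopping time lying in a bad period. By Proposition 2.6, whenever a queue is empty, the period ends within $T_r$ slots with conditional probability at least $(2N)^{-NT_r}$. Hence the number of slots with a miss, from $\tau$ to the end of the period, has conditional mean at most $C$.

If $I(t)=1$ and $t\ge\tau+N$, then, by Lemma 2.3, one of the slots $t-N,\dots,t$ has a miss. So the sum of $I(t)$ over the rest of the period also has conditional mean at most $C$.

Now fix $s$, and let $T\le c\varepsilon^{-2-\gamma}$, with $c$ as in Lemma 2.7. Number the bad periods from time $s$ onwards, counting any which is in progress. The $k$th can begin before time $s+T$ only if the $k-1$ good periods between the first and the $k$th are all shorter than $T$. Given $\mathcal F_s$, this has probability at most $2^{1-k}$. Therefore

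$$\mathbb E_s\sum_{t=s}^{s+T-1}I(t)\le C\sum_{k\ge1}2^{1-k}\le C.$$

When $\varepsilon=0$, this covers all $T$. When $\varepsilon>0$, divide a longer interval into blocks. ∎

### 2.7. Proof of Theorems 2.1 and 2.2

The hypotheses of Theorem 1.2 are now verified. By (11),

$$R=(N-1)\,\mathrm{Id}+\frac1N\mathbf 1\mathbf 1^{\mathsf T}+O(\varepsilon).$$

The limiting matrix has eigenvalue $2N-1$ on $\mathbf 1$ and eigenvalue $N-1$ on its orthogonal complement. It sends the vector $w$ of (8) to $(N-1)\theta$. Hence

$$b=\frac{R^{-1}\theta}N=\frac w{N(N-1)}+O(\varepsilon).\tag{13}$$

Theorem 2.2(b) follows from Theorem 1.2(b).

Suppose now that $w_e>0$ for all $e$, and that $\varepsilon>0$ is small. Let $o$ be the state with empty queues, $g_j=j+1$ and $a_i=i+1$ for all $i,j$. This state is accessible from every state. Indeed, if arrivals stop, then at least one cell leaves in each slot until the switch is empty. One arrival to each queue $(i,i)$, followed by a slot without arrivals, then leads to $o$. Also, the chain can stay at $o$ for one slot.

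By (6) and Fatou's lemma, $\liminf_t|Q(t)|<\infty$ almost surely. So, from every initial state, the chain visits some finite set infinitely often, and hence reaches $o$ almost surely. By (6) again, the class of $o$ is positive recurrent. It is aperiodic, so the switch is stable.

When $\varepsilon=0$, exactly $N$ cells arrive in each slot, so $\mathbf 1\cdot\xi=0$ and

$$\mathbb EV(\xi)=\frac{\mathbb E|\xi|^2}{N-1}=\frac{N^2\sigma^2}{N-1}=1.$$

In general, therefore, $\mathbb EV(\xi)=1+O(\varepsilon)$. Theorem 1.2(a) gives the exponential moment bound, and hence $\mathbb E|Q|=O(1/\varepsilon)$. On substituting (13) in (7), we obtain

$$\frac{2\varepsilon}{N(N-1)}\,w\cdot\mathbb EQ=1+O(\varepsilon).$$

This proves Theorem 2.2(a).

For Theorem 2.1, take $\theta=\mathbf 1$ and $\varepsilon=1-\lambda$. Then $w_e=(N-1)/(2N-1)$ for all $e$, which gives stability and the stated mean. The assertion for $\lambda=1$ is Theorem 1.2(c). ∎

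### 2.8. Failure of monotonicity

A saturated switch serves every queue at rate $1/N$, which suggests stability whenever all arrival rates are below $1/N$. This is false for every $N$. Instability and nonmonotone delay for a $2\times2$ switch under nonuniform traffic were observed by McKeown [8]. The following example is arbitrarily close to uniform traffic.

**Theorem 2.9.** *Let $N\ge2$ and let $\varepsilon>0$ be sufficiently small. Then iSLIP is stable when all arrival rates are $(1-\varepsilon)/N$, and when all are $(1-2\varepsilon)/N$. If one rate is $(1-\varepsilon)/N$ and all the others are $(1-2\varepsilon)/N$, then the backlog grows linearly, almost surely.*

*Proof.* The first two assertions follow from Theorem 2.1. For the third, take $\theta=2\cdot\mathbf 1-\delta_e$. Then

$$w_e=1-\frac{2N^2-1}{N(2N-1)}=-\frac{N-1}{N(2N-1)}<0,$$

so Theorem 2.2(b) applies. ∎

## References

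[1] Eryilmaz, A. and Srikant, R. (2012). Asymptotically tight steady-state queue length bounds implied by drift conditions. *Queueing Syst.* **72** 311–359.

[2] Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. in Appl. Probab.* **14** 502–525.

[3] Jhunjhunwala, P. and Maguluri, S. T. (2020). Low-complexity switch scheduling algorithms: Delay optimality in heavy traffic. arXiv:2004.12271.

[4] Kushner, H. J. (1984). *Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory*. MIT Press, Cambridge, MA.

[5] Li, Y., Panwar, S. and Chao, H. J. (2001). On the performance of a dual round-robin switch. In *Proc. IEEE INFOCOM 2001*.

[6] Luczak, M. J. and Norris, J. R. (2013). Averaging over fast variables in the fluid limit for Markov chains: Application to the supermarket model with memory. *Ann. Appl. Probab.* **23** 957–986.

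[7] Maguluri, S. T. and Srikant, R. (2016). Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. *Stoch. Syst.* **6** 211–250.

[8] McKeown, N. (1995). Scheduling algorithms for input-queued cell switches. Ph.D. thesis, Univ. California, Berkeley.

[9] McKeown, N. (1999). The iSLIP scheduling algorithm for input-queued switches. *IEEE/ACM Trans. Netw.* **7** 188–201.

[10] McKeown, N., Izzard, M., Mekkittikul, A., Ellersick, W. and Horowitz, M. (1997). The Tiny Tera: A packet switch core. *IEEE Micro* **17** 26–33. arXiv:cs/9810006.

[11] McKeown, N., Mekkittikul, A., Anantharam, V. and Walrand, J. (1999). Achieving 100% throughput in an input-queued switch. *IEEE Trans. Commun.* **47** 1260–1267.

[12] Serpanos, D. N. and Antoniadis, P. I. (2000). FIRM: A class of distributed scheduling algorithms for high-speed ATM switches with multiple input queues. In *Proc. IEEE INFOCOM 2000*.

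[13] Varadhan, S. R. S. and Williams, R. J. (1985). Brownian motion in a wedge with oblique reflection. *Comm. Pure Appl. Math.* **38** 405–443.
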